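# A short proof of the Sundararajan–Yan guarantees for risk-averse sellers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sundararajan and Yan showed that the VCG auction and a posted-price mechanism called Hedge are approximately optimal for all risk-averse sellers simultaneously. We prove both main results directly from concavity, without Myerson's optimal auction, the Bulow–Klemperer theorem, or any binomial tail or median theorem. The constants also improve: from $(n-k)/(4n)$ to $(n-k)/(3n)$ for VCG, and from $1/8$ to $(1-1/e)/2>0.316$ for Hedge with limited supply.

## 1. Setting and results

### The model

We use the model of [SY]. A seller has $k$ identical items and $n\ge k$ unit-demand bidders. Values are i.i.d. from a distribution $F$ with a smooth positive density on an interval in $[0,\infty)$. Put
$$P(q)=F^{-1}(1-q),\qquad R(q)=qP(q).$$
The function $P$ is decreasing, and the values can be written as $P(q_1),\dots,P(q_n)$ with independent uniform $q_i\in(0,1)$.

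We assume that $F$ is *regular*, meaning that $R$ is concave. As in [SY], $R$ is continuous on $[0,1]$ with $R(0)=0$. We call $F$ *m.h.r.* if its hazard rate is nondecreasing, that is, if $\log(1-F)$ is concave.

Mechanisms are ex post truthful and individually rational. Payments are nonnegative, and losers pay nothing. We allow deterministic mechanisms and lotteries over them.

A *utility* is a nondecreasing concave function $u:[0,\infty)\to[0,\infty)$ with $u(0)=0$. Write $U(M)=\mathbb E[u(\text{revenue of }M)]$. A mechanism $A$ is a *universal $\rho$-approximation* if $U(A)\ge\rho\,U(M)$ for every utility $u$ and every mechanism $M$.

Let $q^*$ maximize $R$, and put
$$p^*=P(q^*),\qquad r=p^*q^*=\max R,\qquad h=1-F(r).$$
Since $P(1)=R(1)\le r\le p^*$, we have $h\ge q^*$, $P(h)=r$ and $R(h)=hr$.

The two mechanisms are exactly those of [SY].

* **VCG** sells to the $k$ highest bidders at the $(k+1)$-st highest value, taken to be $0$ if $k=n$.
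* **Hedge** offers the price $P(x)$ to each bidder in turn while supply lasts, where
$$x=\mathbb E[\min(X,k)]/n,\qquad X\sim\mathrm{Bin}(n,h).$$
Thus $x$ is a bidder's probability of winning in VCG with reserve $r$. With unlimited supply ($k=n$), we have $x=h$ and the price is $p^*q^*$.

### Previously known results

The two main results of [SY] are as follows.

1. Hedge is a universal $1/8$-approximation. With unlimited supply its ratio is $1/2$, or $e^{-1/e}$ for m.h.r. distributions, and these two constants are best possible.
2. VCG is a universal $(n-k)/(4n)$-approximation.

Bhalgat, Chakraborty and Khanna [BCK] later obtained a $(1-1/e-\varepsilon)$-approximation by posted prices computed for a *given* utility, which is a different guarantee. The simplest proofs of the universal guarantees that I know are those of [SY], although I was not able to search the literature.

### What is new

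**Theorem.** *Let $F$ be regular and $1\le k\le n$.*

**(a)** *VCG is a universal $\frac{n-k}{3n}$-approximation.*

**(b)** *Hedge is a universal $(1-1/e)h$-approximation, and a universal $h$-approximation if $k=n$. Moreover $h\ge1/2$, and $h\ge e^{-1/e}$ if $F$ is m.h.r.*

**(c)** *For $n=k=1$, no mechanism has a universal ratio above $h$. The exponential distribution has $h=e^{-1/e}$, and the infimum of $h$ over regular distributions is $1/2$.*

This contains both main results of [SY]. The principal new step is inequality (2) below. It bounds the VCG revenue pointwise by a convex function of one uniform order statistic, so only the mean of that statistic is needed. Part (b) treats limited and unlimited supply in a single argument. Part (c) follows [SY] and is included for completeness.

## 2. The benchmark

**Lemma.** *Suppose a mechanism $M$ sells $na$ items in expectation. Then $U(M)\le u(nR(a))$ for every utility $u$.*

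*Proof.* Fix the coins of $M$ and all values except that of bidder $i$. By truthfulness, all her winning bids pay the same price. She wins if her value is above that price and loses if it is below. So if her conditional probability of winning is $\tau_i$, her conditional expected payment is at most $R(\tau_i)$.

Since $\sum_i\mathbb E\tau_i=na$, Jensen's inequality for $R$ bounds the expected revenue by $\sum_i\mathbb E R(\tau_i)\le nR(a)$. Jensen's inequality and monotonicity for $u$ finish the proof. ∎

For Sections 3 and 4, fix a utility $u$ and a competing mechanism $M$. Take $a$ as in the Lemma, and put
$$s=k/n,\qquad B=nR(a).$$
The supply constraint gives $a\le s$. Concavity gives $u(\lambda B)\ge\lambda u(B)$ for $\lambda\in[0,1]$. Hence, for any mechanism $A$ and any random variable $\Lambda$ with values in $[0,1]$,
$$\text{revenue of }A\ge\Lambda B\ \text{ almost surely}\quad\Longrightarrow\quad U(A)\ge\mathbb E[\Lambda]\,U(M).\tag{1}$$
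It remains to find a suitable $\Lambda$ for each mechanism.

## 3. VCG: proof of (a)

Assume $k<n$, since otherwise the claim is trivial. For $q\in(0,1)$, consider the convex combination $c=q\cdot1+(1-q)\cdot a$. We have $c\ge q$, and concavity gives $R(c)\ge(1-q)R(a)$. Using $k=sn$ and $a\le s$,
$$kP(q)\ \ge\ kP(c)\ =\ \frac{kR(c)}{c}\ \ge\ g(q)\,B,\qquad\text{where } g(q)=\frac{s(1-q)}{q+s(1-q)}.\tag{2}$$
The function $g$ takes values in $[0,1]$. It is convex because $g'(q)=-s/(s+(1-s)q)^2$ is increasing.

VCG earns $kP(Q)$, where $Q$ is the $(k+1)$-st smallest of $q_1,\dots,q_n$. These points cut $[0,1]$ into $n+1$ identically distributed gaps, so $\mathbb EQ=(k+1)/(n+1)$. By (2), we may apply (1) with $\Lambda=g(Q)$. Jensen's inequality gives
$$\mathbb E\Lambda\ \ge\ g\!\left(\frac{k+1}{n+1}\right)=\frac{n-k}{2n+n/k-k}\ \ge\ \frac{n-k}{3n}.\qquad∎$$

## 4. Hedge: proof of (b)

**The price.** We have $sX\le\min(X,k)$ because $0\le X\le n$. Taking expectations gives the first of the bounds
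$$sh\le x\le\min(h,s),\tag{3}$$
and the second is immediate from the definition of $x$. It follows that $R(x)\ge hR(a)$:

* If $x\le a$, then $R(x)=xP(x)\ge haP(a)=hR(a)$, since $x\ge hs\ge ha$.
* If $x>a$, then $x\in[a,h]$. Concavity gives $R(x)\ge\min(R(a),R(h))\ge hR(a)$, since $R(h)=h\max R$.

Hedge sells $N=\min(Y,k)$ items, where $Y\sim\mathrm{Bin}(n,x)$ counts the bidders willing to pay $P(x)$. Its revenue is
$$N\,\frac{R(x)}{x}\ \ge\ \Lambda B,\qquad\text{where }\Lambda=\frac{hN}{nx}.$$
By (3), $\Lambda\le hk/(nx)\le1$. So (1) gives the universal ratio $h\,\mathbb E[N]/(nx)$.

**The number of sales.** If $k=n$, then $\mathbb EN=nx$ and the ratio is $h$.

For general $k$, imagine that each willing bidder independently points to a uniformly random item. The number of distinct items pointed to is at most $\min(Y,k)=N$. Therefore
$$\mathbb EN\ \ge\ k\bigl(1-(1-x/k)^n\bigr)\ \ge\ k\bigl(1-e^{-nx/k}\bigr)\ \ge\ (1-1/e)\,nx.$$
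The last step uses $nx/k\le1$ and the concavity of $1-e^{-t}$. The ratio is thus at least $(1-1/e)h$.

**The value of $h$.** Concavity gives
$$P(1/2)=2R(1/2)\ge R(q^*)+R(1-q^*)\ge r,$$
so $h\ge1/2$. If $F$ is m.h.r., then $S=1-F$ is log-concave with $S(0)=1$, so
$$h=S(q^*p^*)\ge S(p^*)^{q^*}=(q^*)^{q^*}\ge e^{-1/e}.\qquad∎$$

## 5. Tightness: proof of (c)

Let $n=k=1$, and suppose a universal $\rho$-approximation sells with probability $a$. We test it on two utilities.

* For $u(z)=\min(z,\delta)$, comparison with the posted price $\delta$ gives $\delta a\ge\rho\,\delta(1-F(\delta))$. Letting $\delta\to0$ gives $\rho\le a$.
* For $u(z)=z$, the Lemma and comparison with the posted price $p^*$ give $\rho\le R(a)/r$.

If $a\le h$, the first bound gives $\rho\le h$. If $a>h$, then $R(a)\le R(h)=hr$ because $h\ge q^*$, so the second bound gives $\rho\le h$.

For $F(v)=1-e^{-v}$, we have $p^*=1$ and $q^*=1/e$, so $h=e^{-1/e}$.

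For $0<\varepsilon<1$, the strictly concave curve $R(q)=q^\varepsilon-q^{1+\varepsilon}$ defines a smooth regular distribution. It satisfies
$$\frac{1-h}{h}\ \ge\ P(h)\ =\ r\ \ge\ R(\varepsilon)=\varepsilon^\varepsilon(1-\varepsilon).$$
The right side tends to $1$ as $\varepsilon\to0$. Since $h\ge1/2$, it follows that $h\to1/2$. ∎

As in the construction of [SY], the constant $1/2$ is approached in the limit. If one admits the limiting distribution $F(v)=v/(1+v)$, for which $R(q)=1-q$ on $(0,1]$, the same two utilities give $\rho\le\min(a,1-a)\le1/2$ exactly.

## 6. Comparison and credit

**VCG.** The proof in [SY] combines five ingredients:

* a benchmark based on Myerson's optimal auction;
* the multi-unit Bulow–Klemperer theorem;
* a reduction of an order-statistic tail bound to extremal distributions;
* a binomial tail inequality, stated there without proof;
* a random-subset lemma for deleting $k$ bidders.

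Here these are replaced by the Lemma, inequality (2), and one application of Jensen's inequality.

**Hedge.** The proof in [SY] treats the two supply regimes separately. For limited supply it uses the optimality of VCG with reserve $p^*$, a revenue comparison between two reserve prices, and the Kaas–Buhrman theorem on binomial medians. Section 4 needs none of these.

**Borrowed ideas.** Each of the following is proved above where it is used.

* Applying Jensen's inequality to $u$, the use of $u(\lambda B)\ge\lambda u(B)$, the bounds on $h$, the estimate $sh\le x\le s$, and the two test utilities come from [SY].
* Revenue curves go back to Myerson [M] and Bulow and Roberts [BR].
* The revenue bound in the Lemma is the standard ex ante relaxation [CHMS, A, Y].
* The estimate $\mathbb EN\ge(1-1/e)nx$ is a standard correlation-gap bound; see [Y], and [BCK] for the use of such bounds with risk-averse sellers.

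## Appendix: the single-item refinement

[SY] also show that VCG has universal ratio $1-1/n$ when $k=1$. Nothing above depends on this. We include a proof, using their idea of virtual utility, so that every theorem of [SY] is covered.

Let $n\ge2$ and $W(q)=q\,u(P(q))$ for $q\in(0,1)$. On $(0,\infty)$, the utility $u$ is an infimum of affine functions $\alpha z+\beta$ with $\alpha,\beta\ge0$. So $W$ is the infimum of the functions $\alpha R(q)+\beta q$. It therefore extends to a continuous nonnegative concave function on $[0,1]$ with $W(0)=0$. Let $m$ maximize $W$, and let $T$ be the minimum of $n-1$ independent uniform variables.

In any mechanism $M$, at most one bidder pays. Up to null sets, bidder $i$ wins exactly when $q_i<\tau_i$, with $\tau_i$ as in the Lemma. Since $W'$ is nonincreasing,
$$U(M)\le\sum_i\mathbb E\,W(\tau_i)=\mathbb E\sum_iW'(q_i)\mathbf 1\{i\text{ wins}\}\le\mathbb E\bigl[W'(\min_i q_i)^+\bigr]=n\,\mathbb E\,W(\min(T,m)).$$
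On the other hand, $U(\mathrm{VCG})=n\,\mathbb E\,W(T)$.

The quantities $W(T)$ and $W(\min(T,m))$ agree when $T\le m$. When $T>m$, concavity gives $W(T)\ge W(m)\frac{1-T}{1-m}$. Conditionally on $T>m$, this fraction is distributed as the maximum of $n-1$ independent uniform variables, so its mean is $1-1/n$. Hence $U(\mathrm{VCG})\ge(1-1/n)\,U(M)$. ∎
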